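\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed,xcolor}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\definecolor{shadecolor}{gray}{0.9}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}
\numberwithin{algocf}{section}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
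\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}

\title{The Power and Limits of Comparisons\\ in Fair Division of Indivisible Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of $m$ indivisible chores to $n$ agents whose additive costs are arbitrary nonnegative reals and can be accessed only by comparing bundles. Earlier work in this model gives separate algorithms for individual relaxations of fairness. We characterize the deterministic query complexity of every allocation problem up to a polynomial factor: finding a solution takes at most $O(nm^2\log m)$ times as many comparisons as certifying one. For a broad class of ordinal guarantees, an existence theorem therefore implies a polynomial-query algorithm. In particular, $O(n^2m^3\log^2 m)$ comparisons suffice for an allocation that is \emph{envy-free up to one item} (EF1) and \emph{Pareto optimal} (PO), and $O(n^3m^2\log m)$ suffice for a $2$-EFX allocation.

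We then classify two notions that cannot always be satisfied. For every fixed $n\ge2$, finding an exact \emph{maximin share} (MMS) allocation, or reporting that none exists, takes $\widetilde\Theta(m^2)$ comparisons. In contrast, for every fixed $n\ge3$, finding an \emph{envy-free} allocation takes $2^{\Theta(m)}$ comparisons, even with randomization and a promise that one exists. This separates comparison queries from value queries exponentially under additive costs.
\end{abstract}

\section{Introduction}
The theory of fair division goes back to Steinhaus~\cite{Ste48}. In its version for indivisible chores, a set $M$ of $m$ tasks must be assigned to a set $N$ of $n$ agents, each of whom has an additive cost function.

The most demanding of the standard criteria is envy-freeness (EF), under which nobody would rather have another agent's bundle. The maximin share (MMS)~\cite{Bud11} instead caps an agent's cost at what she could secure by dividing the chores herself and taking the worst part. Neither criterion can always be met~\cite{FST21}, so much of the field is devoted to existence theorems for relaxations. Mahara~\cite{Mah25} proved that some allocation is always both envy-free up to one item (EF1) and Pareto optimal (PO). Garg and Murhekar~\cite{GM25} deduced that envy-freeness up to any item (EFX) can always be met within a factor of $2$.

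These results are proved with numerical costs and prices, which agents may be unable to supply. Bu et al.~\cite{BLLST24} proposed asking an agent only which of two bundles she prefers. Lin, Liu, Tao, and Zhou~\cite{LLTZ26} brought this model to chores and asked which guarantees it supports, and at what query cost. For fixed $n$, they obtained proportionality up to one item (PROP1) and $(13/11+\varepsilon)$-MMS with $O(\log m)$ comparisons. They later obtained EF1 as well~\cite{LLTZ26b}.

Each of these algorithms is tailored to one relaxation, and none provides an exact share or Pareto optimality. With value queries, a polynomial bound for all such goals is immediate, since $nm$ queries reveal the instance. Comparisons offer no such fallback. They do not determine the costs, and we will see that learning an agent's ranking of the bundles can take exponentially many of them. This leaves the following part of the question in~\cite{LLTZ26}.

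\begin{center}\begin{minipage}{0.97\linewidth}\begin{shaded}\noindent\textbf{Question. }
\textit{Which fairness and efficiency guarantees can be attained with polynomially many comparisons, and is there a general principle that explains why?}
\end{shaded}\end{minipage}\end{center}

\subsection{Our Contributions and Techniques}
We give such a principle and use it, together with new lower bounds, to place the standard notions in a logarithmic, a polynomial, and an exponential regime (Table~\ref{tab:results}). Our bounds hold for arbitrary nonnegative real costs, including ties, and do not depend on numerical precision. They count queries only; the computation between queries is not claimed to take polynomial time.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Guarantee & Agents & Comparisons & Reference\\
\midrule
PROP1, EF1 & $n\ge2$ & $\Theta(\log m)$ & \cite{LLTZ26,LLTZ26b}\\
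\midrule
MMS, or MMS and PO & $n\ge2$ & $\widetilde\Theta(m^2)$ & Theorems~\ref{thm:mms} and~\ref{thm:mmslower}\\
EF1 and PO & $n=2$ & $\widetilde\Theta(m^2)$ & Theorem~\ref{thm:polower}\\
EF1 and PO & $n\ge3$ & $\widetilde O(m^3)$ & Corollary~\ref{cor:ef1po}\\
$2$-EFX & $n\ge2$ & $\widetilde O(m^2)$ & Corollary~\ref{cor:efx}\\
\midrule
EF & $n\ge3$ & $2^{\Theta(m)}$ & Theorem~\ref{thm:ef}\\
\bottomrule
\end{tabular}
\caption{Deterministic comparison complexity for fixed $n$. Tildes hide powers of $\log m$.}
\label{tab:results}
\end{table}

\paragraph{Guaranteed Fairness via Certificates}
A \emph{certificate} for an output is a list of comparisons whose answers prove that the output is valid. Our first result says that short certificates are the only requirement for a polynomial-query algorithm. The algorithm guesses a cost profile, solves the guessed instance, and checks the resulting certificate with the actual agents. If the check succeeds, the output is valid however inaccurate the guess was. If it fails, a cutting-plane step shrinks the set of remaining guesses.

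Pareto optimality concerns exponentially many alternative allocations, so it is not evident that it has a short certificate. However, it depends only on how each agent ranks all bundles against a single bundle, her own. We call a property \emph{$r$-anchored} if $r$ such reference bundles per agent suffice. The comparisons with one reference bundle can all be certified by $O(m\log m)$ queries.

\medskip\noindent
{\bf Result 1} (Theorems~\ref{thm:transfer} and~\ref{thm:anchored}){\bf .}
{\em The query complexity of every allocation problem is within a factor $O(nm^2\log m)$ of its certificate complexity. Every $r$-anchored property that can be satisfied in all additive instances can be satisfied using $O(rn^2m^3\log^2m)$ comparisons.}
\medskip

The existence theorem is used as a black box and may be nonconstructive. To our knowledge, this gives the first polynomial comparison bounds for EF1 with PO, and for $2$-EFX, with any number of agents. The result applies to goods as well. For instance, a proof of the EFX conjecture for additive goods would immediately yield a polynomial-query algorithm.

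\paragraph{Exact MMS via Partition Pruning}
MMS allocations need not exist, but an agent's share is the cost of one particular bundle. We find that bundle by repeatedly examining a small sample of partitions and discarding half of the remaining candidates. For the lower bound, we use chores of known cost as a ruler, and show that a correct algorithm must separate $2^{\Omega(m^2)}$ cost functions.

\medskip\noindent
{\bf Result 2} (Theorems~\ref{thm:mms}, \ref{thm:mmslower}, and~\ref{thm:polower}){\bf .}
{\em With $\widetilde O(n^2m^2)$ comparisons, one can find an allocation that is MMS and PO, or report that no MMS allocation exists. Deterministic algorithms need $\Omega(m^2)$ comparisons for MMS with any fixed $n\ge2$, and for EF1 and PO with two agents.}

\paragraph{Hardness of EF via Signed Binary Expansions}
EF is $1$-anchored, so one might expect it to be equally tractable on instances where it can be met. We show that it is not. An integer can have exponentially many binary expansions with digits in $\{-1,0,1\}$. We turn each expansion into an almost envy-free allocation. Any one of these can be made envy-free by a perturbation that reverses just one comparison between disjoint bundles.

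\medskip\noindent
{\bf Result 3} (Theorem~\ref{thm:ef}){\bf .}
{\em For $n\ge3$, finding an EF allocation requires $\Omega(1.5^{\,m-n})$ comparisons, even for randomized algorithms and even if one is promised to exist.}
\medskip

Thus Result 1 needs existence in all instances. Existence in the given instance is not enough.

\subsection{Related Work}
\paragraph{Query Complexity for Indivisible Items}
Logarithmic bounds for EF1 with up to three agents were obtained with value queries by Oh et al.~\cite{OPS21}, and with comparisons in~\cite{BLLST24,LLTZ26}. The bound for any number of additive agents is $O(n^8\log m)$~\cite{LLTZ26b}. For MMS, the algorithm of~\cite{LLTZ26} implements the ratio of Huang and Segal-Halevi~\cite{HS23} up to $\varepsilon$. Lin et al.~\cite{LLTWZ26} compute $(1+\varepsilon)$-MMS allocations from comparisons when $n$ is sufficiently large. Plaut and Roughgarden~\cite{PR20} proved an exponential value-query lower bound for EFX. It uses submodular valuations, whereas our exponential bound uses additive costs.

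\paragraph{Learning by Proposing and Checking}
The closest antecedent of our cutting-plane algorithm is the framework of Liu, Kempe, and Micha~\cite{LKM26}. They propose allocations for guessed valuations and feed reported fairness violations to the ellipsoid method, obtaining EF1 and PROP1. In their model the environment supplies a violation. In ours the algorithm has to detect it, including violations of Pareto optimality that no single agent can observe. Similar loops appear in auction elicitation~\cite{LP04} and in halfspace learning~\cite{MT94}. Certificates are also known to characterize query complexity in exact learning~\cite{Heg95,HPRW96}.

\paragraph{Comparisons of Subset Sums}
Kane, Lovett, and Moran~\cite{KLM19} showed that $O(m^2\log m)$ comparisons locate all subset sums relative to a threshold. Cohen-Addad et al.~\cite{CA25} used the related conic dimension to minimize an additive function over any set family with $\widetilde O(m^2)$ comparisons. Our Lemma~\ref{lem:chain} is the conic argument of these papers, and Lemma~\ref{lem:minmax} adapts their pruning method to a min--max objective. The convexity step in our MMS lower bound follows the approach of Dobkin and Lipton~\cite{DL78} to knapsack. Chevyrev et al.~\cite{CSS13} showed that an additive ranking of subsets can have exponentially many neighboring rankings. Result 3 constructs such neighbors so that each one hides a different EF allocation.

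\section{Preliminaries}
Throughout, $m\ge n\ge2$ and $N=\{1,\dots,n\}$. We identify the cost function of agent $i$ with a vector $c_i\in\RR_{\ge0}^m$, so that $c_i(S)=\ip{\one_S}{c_i}$, where $\one_S$ is the indicator vector of the bundle $S\subseteq M$. A \emph{profile} is a tuple $\bc=(c_1,\dots,c_n)$. An \emph{allocation} is an ordered partition $\bX=(X_1,\dots,X_n)$ of $M$ into possibly empty bundles.

\begin{definition}[Comparison Model]
The query $\Comp_i(S,T)$ reveals whether $c_i(S)\le c_i(T)$. A \emph{test} $(i,S,T)$ reveals the outcome $\sgn(c_i(S)-c_i(T))\in\{-1,0,1\}$.
\end{definition}
A test is implemented by two queries. Its \emph{vector} is $\one_S-\one_T\in\{-1,0,1\}^m$.

\begin{definition}[EF, EF1, and $\alpha$-EFX]
An allocation is EF if $c_i(X_i)\le c_i(X_j)$ for all $i,j$. It is EF1 if, for all $i,j$ with $X_i\ne\emptyset$, some $e\in X_i$ satisfies $c_i(X_i\setminus\{e\})\le c_i(X_j)$. It is $\alpha$-EFX if $c_i(X_i\setminus\{e\})\le\alpha\, c_i(X_j)$ for all $i,j$ and all $e\in X_i$.
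\end{definition}

\begin{definition}[MMS and PO]
Let $\MMS_i$ be the minimum of $\max_jc_i(P_j)$ over all partitions $(P_1,\dots,P_n)$ of $M$. An allocation is MMS if $c_i(X_i)\le\MMS_i$ for all $i$. It is PO if no allocation lowers some agent's cost without raising another's.
\end{definition}

A \emph{problem} $\Pi$ assigns to every profile a nonempty set of valid outputs. An output is an allocation or the answer ``none exists''. We write $Q(\Pi)$ for the smallest worst-case number of queries of a deterministic algorithm for $\Pi$.

\begin{definition}[Certificate]
A \emph{certificate} for an output at $\bc$ is a set of tests such that the output is valid for every profile that agrees with $\bc$ on these tests. The \emph{certificate complexity} $C(\Pi)$ is the least $C$ such that every profile has some output with a certificate of size at most $C$. It is infinite if there is no such $C$.
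\end{definition}

\begin{definition}[Anchored Property]
The \emph{contour} of $c_i$ at a bundle $T$ is the function $S\mapsto\sgn(c_i(S)-c_i(T))$ on all bundles. A property of allocations is \emph{$r$-anchored} if, whenever $\bX$ has the property under $\bc$, we can choose at most $r$ bundles for each agent such that $\bX$ has the property under every profile in which each agent has the same contours at her chosen bundles.
\end{definition}

EF and PO are $1$-anchored, with anchor $X_i$. So is MMS, which says that no partition has all its parts strictly cheaper than $X_i$. EF1 is $1$-anchored, with $X_i$ minus its costliest chore as the anchor. Under conjunction, the numbers of anchors add.

We use two known results.

\begin{lemma}[Gr\"unbaum~\cite{Gru60}]\label{lem:grunbaum}
A halfspace whose boundary passes through the centroid of a convex body contains at most a $1-1/\mathrm{e}$ fraction of its volume.
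\end{lemma}

\begin{lemma}[Kane, Lovett, and Moran~\cite{KLM19}]\label{lem:klm}
For every $H\subseteq\{-1,0,1\}^m$, a deterministic algorithm determines $\sgn\ip{h}{c}$ for all $h\in H$ and an unknown $c\in\RR^m$, using $O(m\log m\log|H|)$ queries of the forms $\sgn\ip{h}{c}$ and $\sgn\ip{h-h'}{c}$ with $h,h'\in H$.
\end{lemma}

For $H=\{\one_S-\one_T:S\subseteq M\}$, queries of both forms are tests. Hence the contour at any given bundle can be learned with $O(m^2\log m)$ comparisons.

\section{Query Complexity of Guaranteed Fairness}\label{sec:transfer}
We first turn certificates into algorithms. We then construct short certificates for anchored properties and apply both results to known existence theorems.

\subsection{From Certificates to Algorithms}
Real costs can be arbitrarily close to a tie. The following standard lemma lets us ignore this in the analysis.

\begin{lemma}\label{lem:rep}
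For every $c\in\RR^m_{\ge0}$ there is $c^*\in[0,m^m]^m$ such that, for all $y\in\{-1,0,1\}^m$,
\[
\ip{y}{c}>0\ \Longrightarrow\ \ip{y}{c^*}\ge1,
\qquad
\ip{y}{c}=0\ \Longrightarrow\ \ip{y}{c^*}=0 .
\]
\end{lemma}
\begin{proof}
The required inequalities and equations define a polyhedron, which contains a large multiple of $c$. The constraints for unit vectors $y$ place it in the nonnegative orthant, so it has a vertex $c^*$. By Cramer's rule, each coordinate of $c^*$ is a ratio of determinants of $m\times m$ matrices with entries in $\{-1,0,1\}$. It is therefore at most $m!\le m^m$.
\end{proof}

\paragraph{Algorithm Overview}
For each agent, Algorithm~\ref{alg:transfer} keeps a convex body $K_i$ of candidate costs and a subspace $V_i$ describing her known ties. Imposing a tie exactly on $K_i$ would destroy its volume. We therefore impose it only up to the tolerance $\eta=1/(4m^m)$, and restore exactness by projecting onto $V_i$.

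Formally, to \emph{record} a test of agent $i$ with vector $y$ and true outcome $\sigma$ means the following.
\begin{itemize}
\item If $\sigma\ne0$, intersect $K_i$ with $\{z:\sigma\ip{y}{z}\ge1/2\}$.
\item If $\sigma=0$, intersect $K_i$ with $\{z:|\ip{y}{z}|\le\eta\}$, and intersect $V_i$ with $y^\perp$.
\end{itemize}

\begin{algorithm}[ht]
\caption{Computation of a Certified Output}\label{alg:transfer}
\KwIn{A problem $\Pi$ with finite $C(\Pi)$, and comparison access to $\bc$}
\For{$i\in N$}{
 $K_i\gets[-1,m^m+1]^m$ and $V_i\gets\RR^m$\;
 Perform and record the test $(i,\{e\},\emptyset)$ for every $e\in M$\;
}
\While{\textbf{true}}{
 \For{$i\in N$}{
  Let $z_i$ be the centroid of $K_i$\;
  Let $\hat c_i$ be the orthogonal projection of $z_i$ onto $V_i$\;
 }
 Choose an output with a certificate of size at most $C(\Pi)$ at $\hat\bc=(\hat c_1,\dots,\hat c_n)$\;
 Perform the tests in this certificate\;
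 \lIf{all outcomes agree with $\hat\bc$}{\Return the output}
 Record one test whose outcome disagrees with $\hat\bc$\;
}
\end{algorithm}

Let $c_i^*$ be the vector given by Lemma~\ref{lem:rep} for the true costs $c_i$.

\begin{invariant}\label{inv:body}
In every iteration and for every agent $i$:
\begin{enumerate}
\item[(1)] $K_i$ contains the cube $c_i^*+[-\eta/m,\eta/m]^m$;
\item[(2)] $|\ip{y}{z_i-\hat c_i}|\le1/4$ for every $y\in\{-1,0,1\}^m$;
\item[(3)] $\hat c_i$ agrees with all recorded tests of agent $i$, and in particular is nonnegative.
\end{enumerate}
\end{invariant}
\begin{proof}
The initial box contains the cube. Within the cube, the inner product with any test vector differs from its value at $c_i^*$ by at most $\eta<1/2$. By Lemma~\ref{lem:rep}, the cube thus satisfies every recorded constraint. This proves (1).

If no tie has been recorded, then $\hat c_i=z_i$ and (2) holds. Otherwise, let the rows of $A$ be a maximal linearly independent set of recorded tie vectors, so that $V_i=\ker A$. The product of the squared singular values of $A$ is $\det(AA^\top)$, a positive integer. Each singular value is at most the Frobenius norm of $A$, which is at most $m$. The smallest is therefore at least $m^{-(m-1)}$. The vector $z_i-\hat c_i$ lies in the row space of $A$, and every entry of $Az_i$ has absolute value at most $\eta$ because $z_i\in K_i$. Hence
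\[
\|z_i-\hat c_i\|_2\le m^{m-1}\|Az_i\|_2\le m^{m-1}\sqrt m\,\eta .
\]
As $\|y\|_2\le\sqrt m$, we obtain $|\ip{y}{z_i-\hat c_i}|\le m^m\eta=1/4$.

For (3), recorded ties hold because $\hat c_i\in V_i$. A recorded strict outcome $\sigma$ holds because $\sigma\ip{y}{\hat c_i}\ge1/2-1/4>0$. The initial tests then give nonnegativity.
\end{proof}

Thus $\hat\bc$ is a legitimate profile, and the certificate required by the algorithm exists.

\begin{lemma}\label{lem:rounds}
Algorithm~\ref{alg:transfer} stops after $O(nm^2\log m)$ iterations.
\end{lemma}
\begin{proof}
Charge each unsuccessful iteration to the agent $i$ whose test is recorded. Let $y$ be the vector of that test and $\sigma$ its true outcome.

If $\sigma=0$, then $\ip{y}{\hat c_i}\ne0$ although $\hat c_i\in V_i$. The dimension of $V_i$ therefore drops. This happens at most $m$ times.

If $\sigma\ne0$, then $\sigma\ip{y}{\hat c_i}\le0$, and Invariant~\ref{inv:body} gives $\sigma\ip{y}{z_i}\le1/4$. The updated body is thus contained in the halfspace $\{z:\sigma\ip{y}{z-z_i}\ge0\}$. By Lemma~\ref{lem:grunbaum}, its volume is at most $1-1/\mathrm{e}$ times the previous volume. The volume starts at $(m^m+2)^m$, never increases, and stays at least $(2\eta/m)^m$. The ratio of these two quantities is $m^{O(m^2)}$, so this case occurs $O(m^2\log m)$ times for each agent.
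\end{proof}

\begin{theorem}\label{thm:transfer}
For every problem $\Pi$ with additive costs,
\[
C(\Pi)\ \le\ Q(\Pi)\ \le\ O(nm^2\log m)\cdot C(\Pi).
\]
\end{theorem}
\begin{proof}
The queries that a correct algorithm makes on $\bc$, viewed as tests, certify its output. This gives the first inequality. The second is trivial if $C(\Pi)$ is zero or infinite. Otherwise, Algorithm~\ref{alg:transfer} returns only when $\bc$ agrees with $\hat\bc$ on a certificate, so its output is valid for $\bc$. It uses $2nm$ initial queries and at most $2C(\Pi)$ queries per iteration. Lemma~\ref{lem:rounds} completes the proof.
\end{proof}

\subsection{Short Certificates for Contours}
For a sequence of bundles $S_1,\dots,S_t$, let $\Up(S_1,\dots,S_t)$ be the family of bundles $S$ for which
\[
\one_S=\one_{S_1}+\sum_{j=1}^{t-1}\lambda_j(\one_{S_{j+1}}-\one_{S_j})
\qquad\text{for some }\lambda_1,\dots,\lambda_{t-1}\ge0 .
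\]
If an additive function is nondecreasing along the sequence, then its value on every member of this family is at least its value on $S_1$. Let $d$ be the least positive integer with $2^d>(2d+1)^m$, so that $d=O(m\log m)$. The next lemma comes from~\cite{KLM19,CA25}; we include its short proof.

\begin{lemma}\label{lem:chain}
Every nonempty list of bundles has a subsequence $S_1,\dots,S_t$ that starts with its first entry, has length $t\le d$, and is such that $\Up(S_1,\dots,S_t)$ contains the whole list.
\end{lemma}
\begin{proof}
Keep the first entry. Then scan the list, keeping an entry exactly when it lies outside $\Up$ of the entries kept so far. The resulting family contains the whole list.

Suppose that at least $d+1$ entries are kept, and put $f_j=\one_{S_{j+1}}-\one_{S_j}$. The $2^d$ subset sums of $f_1,\dots,f_d$ lie in $\{-d,\dots,d\}^m$, so two of them coincide. Subtracting them and isolating the last nonzero term gives $f_p=\sum_{j<p}\gamma_jf_j$ for some $p$ and some $\gamma_j\in\{-1,0,1\}$. Consequently,
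\[
\one_{S_{p+1}}=\one_{S_1}+\sum_{j\le p}f_j=\one_{S_1}+\sum_{j<p}(1+\gamma_j)f_j .
\]
Thus $S_{p+1}\in\Up(S_1,\dots,S_p)$, and it would not have been kept.
\end{proof}

\begin{lemma}\label{lem:contour}
For every cost function $c$ and bundle $T$, there are at most $2d+m$ tests such that every additive function agreeing with $c$ on them has the same contour at $T$.
\end{lemma}
\begin{proof}
List the bundles strictly costlier than $T$, if there are any, in nondecreasing order of cost, and apply Lemma~\ref{lem:chain}. Test $S_1$ against $T$, and each $S_{j+1}$ against $S_j$. If $c'$ agrees with $c$ on these at most $d$ tests, then $c'(S)\ge c'(S_1)>c'(T)$ for every listed bundle $S$. The same argument for $-c$ handles the bundles strictly cheaper than $T$.

Finally, choose a basis from the vectors $\one_S-\one_T$ with $c(S)=c(T)$, and include the corresponding at most $m$ tests. Ties on this basis imply ties for all such $S$.
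\end{proof}

\begin{theorem}\label{thm:anchored}
Suppose that every additive instance with $n$ agents and $m$ items has an allocation with a given $r$-anchored property. Then such an allocation can be found using $O(rn^2m^3\log^2m)$ comparison queries.
\end{theorem}
\begin{proof}
For any profile, take an allocation with the property and certify the contours at its anchors by Lemma~\ref{lem:contour}. This shows that $C(\Pi)\le rn(2d+m)=O(rnm\log m)$. Now apply Theorem~\ref{thm:transfer}.
\end{proof}

\subsection{Computation of Fair and Efficient Allocations}
We use the existence theorem of Mahara in the following form (see also~\cite{GM25}).

\begin{lemma}[Mahara~\cite{Mah25}]\label{lem:mahara}
If all costs are strictly positive, then there are an allocation $\bX$, positive prices $p(e)$, and numbers $\alpha_i>0$ with the following properties.
\begin{enumerate}
\item[(1)] $c_i(e)\ge\alpha_ip(e)$ for all $i$ and $e$, with equality for $e\in X_i$.
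\item[(2)] Every nonempty $X_i$ contains a chore $e_i$ with $p(X_i\setminus\{e_i\})\le\min_jp(X_j)$.
\end{enumerate}
Such an allocation is EF1 and PO.
\end{lemma}

\begin{corollary}\label{cor:ef1po}
An EF1 and PO allocation of additive chores can be found using $O(n^2m^3\log^2m)$ comparison queries.
\end{corollary}
\begin{proof}
The property is $2$-anchored, so it suffices to check existence when zero costs are allowed. Set aside every chore that costs zero to some agent, and apply Lemma~\ref{lem:mahara} to the rest. Then give each removed chore to an agent for whom it costs zero. No agent's own cost changes and all bundles only grow, so EF1 is preserved. A Pareto improvement of the full allocation would restrict to a Pareto improvement of the reduced one, so PO is preserved as well.
\end{proof}

The inequality defining $2$-EFX is not itself a comparison. Nevertheless, the chore-swap argument of Garg and Murhekar~\cite{GM25} can be arranged to give a conclusion that comparisons certify.

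\begin{lemma}\label{lem:split}
Every additive instance has an allocation in which each bundle with at least two chores splits into two sets, each of which costs its owner no more than any other agent's bundle.
\end{lemma}
\begin{proof}
First assume that costs are positive. Take the allocation of Lemma~\ref{lem:mahara}, and let $\rho=\min_jp(X_j)$. If $\rho=0$, every bundle has at most one chore and we are done. Otherwise, put $S_i=X_i\setminus\{e_i\}$, and call agent $i$ \emph{pending} if $p(e_i)>\rho$. Temporarily remove $S_i$ from the bundle of each pending agent.

Every bundle now has price at least $\rho$, and so costs each agent $i$ at least $\alpha_i\rho$. Also $c_i(S_i)\le\alpha_i\rho$ for every $i$. An agent who is not pending has $c_i(e_i)\le\alpha_i\rho$, so $S_i$ and $\{e_i\}$ form her required split.

Process the pending agents one at a time. Agent $i$ exchanges her single chore for her cheapest current bundle $Y$, which may be her own, and then adds $S_i$ to it. The sets $Y$ and $S_i$ form her required split. A displaced agent receives a single chore, so every unprocessed pending agent still holds a single chore. Bundles are only permuted or enlarged, so all other agents keep valid splits. At the end, every chore is allocated.

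For nonnegative costs, add $\varepsilon$ to every item cost. There are finitely many allocations and splits, so one choice works along a sequence $\varepsilon\to0$. Its weak inequalities hold in the limit.
\end{proof}

\begin{corollary}\label{cor:efx}
A $2$-EFX allocation of additive chores can be found using $O(n^3m^2\log m)$ comparison queries.
\end{corollary}
\begin{proof}
The at most $2n^2$ inequalities in Lemma~\ref{lem:split} certify $2$-EFX. Apply Theorem~\ref{thm:transfer}.
\end{proof}

\noindent\textit{Remark.}
Theorems~\ref{thm:transfer} and~\ref{thm:anchored} do not use the interpretation of the numbers as costs. For goods, EF1, EFX, and PO are all anchored at the agent's own bundle. Thus $O(n^2m^3\log^2m)$ comparisons suffice for EF1 and PO by~\cite{CKMPSW19}. They also suffice for EFX with any number of additive agents for which existence holds, such as three~\cite{CGM20}.

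\section{Query Complexity of Exact Maximin Share}\label{sec:mms}
In this section, we give a nearly quadratic algorithm for exact MMS and show that its dependence on $m$ is optimal up to logarithmic factors.

\subsection{Computation of MMS Allocations}
\paragraph{Algorithm Overview}
For one agent, we keep a collection of candidate partitions. In each round we take a sample of candidates, find the costliest part of each, and sort these parts. Lemma~\ref{lem:chain} then identifies other candidates that cannot beat the best sampled one. We choose the sample so that at least half of the candidates are removed, whatever the answers are.

We state the procedure for any nonempty collection $\cL$ of tuples, each consisting of between $1$ and $n$ bundles. A sequence $S_1,\dots,S_t$ \emph{covers} a tuple if some bundle of the tuple lies in $\Up(S_1,\dots,S_t)$.

\begin{lemma}\label{lem:sample}
There is a sample of $s=O(m\log^2m)$ tuples from $\cL$, possibly with repetitions, with the following property. If a sequence of at most $d$ bundles taken from the sample covers every sampled tuple, then it covers at least half of $\cL$.
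\end{lemma}
\begin{proof}
Draw $s$ tuples independently and uniformly. There are at most $d(sn)^d$ ways to specify a sequence by positions in the sample and positions within the tuples. Fix one, and condition on the at most $d$ tuples it uses. If the resulting sequence covers less than half of $\cL$, it covers all other sampled tuples with probability at most $2^{-(s-d)}$. The total failure probability is thus at most $d(sn)^d2^{d-s}$. Since $n\le m$, this is less than $1$ for some $s=O(d\log m)$.
\end{proof}

This property does not involve the costs, so a suitable sample can be found without queries.

\begin{lemma}\label{lem:minmax}
If $|\cL|\le n^m$, a tuple of $\cL$ minimizing agent $i$'s maximum bundle cost can be found using $O(nm^2\log^4m)$ comparison queries.
\end{lemma}
\begin{proof}
Repeat the following until no tuple remains. Take the sample of Lemma~\ref{lem:sample} from the remaining tuples. Find a costliest bundle in each sampled tuple, and sort these bundles in nondecreasing order. Keep track of the best tuple sampled so far. Apply Lemma~\ref{lem:chain} to the sorted list, and delete every tuple covered by the resulting sequence $S_1,\dots,S_t$.

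A deleted tuple has a bundle of cost at least $c_i(S_1)$, so it is no better than the best tuple of that sample. The best tuple ever sampled is therefore optimal. The sequence covers the whole sample, so each round deletes at least half of the remaining tuples. There are $O(m\log n)$ rounds, each using $O(sn+s\log s)$ queries.
\end{proof}

\begin{theorem}\label{thm:mms}
Using $O(n^2m^2\log^4m)$ comparison queries, one can find an allocation that is MMS and PO, or correctly report that no MMS allocation exists.
\end{theorem}
\begin{proof}
For each agent, apply Lemma~\ref{lem:minmax} to all $n$-partitions of $M$. A costliest part $B_i$ of the resulting partition satisfies $c_i(B_i)=\MMS_i$. Learn the contour at $B_i$ by Lemma~\ref{lem:klm}. This determines the set of all MMS allocations. If the set is empty, report so.

Otherwise, for $i=1,\dots,n$ in turn, retain only the allocations that minimize $c_i(X_i)$ among those still retained. Lemma~\ref{lem:minmax}, applied to single bundles, finds one minimizing bundle, and the contour at that bundle identifies all of them. A surviving allocation has the lexicographically smallest cost vector among MMS allocations. A Pareto improvement would also be MMS and would have a smaller vector, so the allocation is PO. Each of the two lemmas is used $2n$ times.
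\end{proof}

\subsection{Quadratic Lower Bounds}
Fix integers $k\ge1$ and $q\ge k+2$, and let $R=2^k$. We define a family $\cW$ of $2^{k^2}$ cost functions on $2k+q$ chores.
\begin{itemize}
\item There are $k+q$ \emph{ruler chores}, whose costs are the same throughout the family. The first $k$ cost $1,2,4,\dots,2^{k-1}$, and the other $q$ cost $R$ each.
\item There are $k$ \emph{free chores}, each with an arbitrary cost in $\{1,\dots,R\}$.
\end{itemize}
Sets of ruler chores realize every integer cost from $0$ to $(q+1)R-1$. The total cost $W(c)$ of $c\in\cW$ lies between $(q+1)R$ and $(q+k+1)R$. Hence
\begin{equation}\label{eq:middle}
R\ \le\ \frac{W(c)-R}{2}\ \le\ \frac{W(c)+R}{2}\ \le\ qR .
\end{equation}

\begin{lemma}\label{lem:ruler}
Let $c,c'\in\cW$ and $\theta,\theta'\in[R,qR]$. If $\{S:c(S)\le\theta\}=\{S:c'(S)\le\theta'\}$, then $c=c'$.
\end{lemma}
\begin{proof}
Call the common family $\cF$. The largest cost of a set of ruler chores in $\cF$ is $\lfloor\theta\rfloor$. For a free chore $f$, the largest cost of a set $S$ of ruler chores with $S\cup\{f\}\in\cF$ is $\lfloor\theta\rfloor-c(f)\ge0$. Thus $\cF$ determines the cost of every free chore.
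\end{proof}

The \emph{transcript} of a deterministic algorithm is its sequence of answers. An algorithm making at most $Q$ queries has at most $2^Q$ transcripts.

\begin{theorem}\label{thm:mmslower}
Let $m\ge n+3$ and $k=\lfloor(m-n)/3\rfloor$. Every deterministic algorithm that finds an MMS allocation for $n$ identical additive agents makes at least $k^2-1-\log_2n$ comparison queries in the worst case.
\end{theorem}
\begin{proof}
Put $q=m-n+2-2k\ge k+2$, and consider the $2^{k^2-1}$ functions $c\in\cW$ with odd $W(c)$. Extend each by $n-2$ extra chores of cost $W(c)/2$, and give the resulting function to all agents.

The average bundle cost in any allocation is $W(c)/2$. Some bundle contains no extra chore, so its cost is an integer and differs from this average. Therefore the algorithm's output has a bundle of cost strictly greater than $W(c)/2$.

Suppose that distinct functions $c,c'$ have the same transcript, with output $\bX$, and that the same bundle $X_j$ is above average for both. By Lemma~\ref{lem:ruler} and~\eqref{eq:middle}, after possibly exchanging $c$ and $c'$, some set $S$ without extra chores satisfies
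\[
c(S)<W(c)/2\qquad\text{and}\qquad c'(S)>W(c')/2 .
\]
Hence some convex combination $\bar c$ of the two extended functions has $\bar c(S)=\bar W/2$, where $\bar W$ is the same combination of $W(c)$ and $W(c')$. Under $\bar c$, the set $S$, the $n-2$ individual extra chores, and the set of all remaining chores each cost $\bar W/2$. The MMS value is therefore $\bar W/2$.

Each answer imposes a weak or strict linear inequality, so $\bar c$ produces the same transcript and the same output. But $\bar c(X_j)>\bar W/2$, a contradiction. Thus each transcript arises from at most $n$ of the $2^{k^2-1}$ functions.
\end{proof}

The same family shows that adding efficiency to EF1 raises the complexity from logarithmic to quadratic.

\begin{theorem}\label{thm:polower}
For two agents and $m\ge5$, the deterministic comparison complexity of finding an EF1 and PO allocation is at least $\lfloor(m-2)/3\rfloor^2$ and at most $O(m^2\log^4m)$.
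\end{theorem}
\begin{proof}
Put $k=\lfloor(m-2)/3\rfloor$ and $q=m-2k$. Suppose that $(c,c)$ and $(c',c')$, with $c,c'\in\cW$, produce the same transcript and the output $\bX$. Each query involves only one agent, so $(c,c')$ and $(c',c)$ produce this transcript too.

If a bundle $S$ satisfied $c(S)\le c(X_1)$ and $c'(S)>c'(X_1)$, then $(S,M\setminus S)$ would be a Pareto improvement under $(c,c')$. The profile $(c',c)$ excludes the reverse situation. Therefore
\[
\{S:c(S)\le c(X_1)\}=\{S:c'(S)\le c'(X_1)\}.
\]
EF1 under $(c,c)$ gives $|c(X_1)-c(X_2)|\le R$, so $c(X_1)\in[R,qR]$ by~\eqref{eq:middle}. The same holds for $c'$. Lemma~\ref{lem:ruler} now gives $c=c'$, so there are at least $2^{k^2}$ transcripts.

For the upper bound, two agents always have an MMS allocation by divide-and-choose, so Theorem~\ref{thm:mms} returns one that is PO. If agent $i$ violated EF1, then moving her costliest chore to the other bundle would make both bundles strictly cheaper for her than $X_i$. This contradicts $c_i(X_i)\le\MMS_i$.
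\end{proof}

\noindent\textit{Remark.}
The lower bound in Theorem~\ref{thm:polower} uses only that each answer is one bit sent by one agent. It therefore holds for every deterministic communication protocol whose transcript determines the allocation.

\section{Query Complexity of Envy-Freeness}\label{sec:ef}
For two agents, EF is no harder than MMS. With $B_i$ as in the proof of Theorem~\ref{thm:mms}, agent $i$ is free of envy exactly when $c_i(X_i)\le c_i(M\setminus B_i)$, so one contour per agent settles the problem. We now show that a third agent makes the complexity exponential.

\subsection{The Construction of Hard Instances}
Let $n\ge3$, $k=m-n\ge1$, and $R=2^k$. For $x=(x_0,\dots,x_{k-1})\in\{-1,0,1\}^k$, define $\val(x)=\sum_jx_j2^j$. The highest nonzero digit outweighs all lower digits together, so $\val(x)=0$ only for $x=0$. Also, $\val(x)$ is odd exactly when $x_0\ne0$.

There are $2\cdot3^{k-1}$ vectors with $x_0\ne0$, and only $2^k$ odd integers between $-R$ and $R$. We can therefore fix an odd $t$ with $|t|<R$ such that
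\[
\cH=\{x\in\{-1,0,1\}^k:\val(x)=t\}
\qquad\text{has size at least }(3/2)^{k-1}.
\]

The \emph{base instance} has small chores $e_0,\dots,e_{k-1}$ and large chores $g_1,\dots,g_n$. Agents $1$ and $2$ share the cost function $c$ given by
\[
c(e_j)=2^j,\qquad c(g_1)=4R,\qquad c(g_2)=4R+t+\tfrac12,\qquad c(g_\ell)=8R\quad(\ell\ge3).
\]
Each agent $\ell\ge3$ has cost $1$ for $g_\ell$, cost $2$ for every other large chore, and cost $1/(2k)$ for every small chore.

For $x\in\cH$ with $s$ nonzero entries, the instance $\mathcal I_x$ replaces the cost function of agent $1$ by $c^x$. This function agrees with $c$ on large chores and satisfies
\[
c^x(e_j)=2^j+\frac{2x_j}{4s-1}.
\]
All costs are strictly positive. The size of the perturbation is chosen so that
\begin{equation}\label{eq:perturb}
\frac{2(s-1)}{4s-1}<\frac12<\frac{2s}{4s-1}\le\frac23 .
\end{equation}

\subsection{The Exponential Lower Bound}
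We first show that each test can detect at most one of the perturbations.

\begin{lemma}\label{lem:hidden}
Let $z=\one_S-\one_T$, and let $y$ be the restriction of $z$ to the small chores. If $c$ and $c^x$ give different outcomes on the pair $(S,T)$, then $z(g_2)\ne0$ and $x=-z(g_2)\,y$.
\end{lemma}
\begin{proof}
For some integer $a$, we have
\[
\Delta:=c(S)-c(T)=4Ra+z(g_2)\bigl(t+\tfrac12\bigr)+\val(y).
\]
Under $c^x$ the difference is $\Delta+\delta$, where $\delta=2\ip{x}{y}/(4s-1)$. A change of outcome requires $|\Delta|\le|\delta|\le2/3$. Since $|t+1/2|<R$ and $|\val(y)|<R$, this forces $a=0$.

If $z(g_2)=0$, then $\Delta=\val(y)$ is an integer and must be zero. Then $y=0$ and $\delta=0$, so the outcome does not change. Hence $z(g_2)\ne0$. After possibly exchanging $S$ and $T$, assume that $z(g_2)=-1$.

Now $\Delta=\val(y)-t-1/2$. Thus $\val(y)\in\{t,t+1\}$ and $|\delta|\ge1/2$. By~\eqref{eq:perturb}, we get $|\ip{x}{y}|=s$, so on the support of $x$ the vector $y$ equals either $x$ or $-x$. Since $t$ is odd, $x_0\ne0$. It follows that $y_0\ne0$, so $\val(y)$ is odd and equals $t$.

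Consequently $\Delta=-1/2$, and a change of outcome requires $\delta>0$. Therefore $y$ equals $x$ on the support of $x$. The vector $y-x$ then lies in $\{-1,0,1\}^k$ and has value zero, so $y=x$.
\end{proof}

\begin{lemma}\label{lem:unique}
The instance $\mathcal I_x$ has an EF allocation. In every EF allocation of $\mathcal I_x$, the sets $A$ and $B$ of small chores that accompany $g_1$ and $g_2$, respectively, satisfy $\one_A-\one_B=x$.
\end{lemma}
\begin{proof}
Under both $c$ and $c^x$, the small chores have total cost less than $R$.

For existence, take disjoint $A,B$ with $\one_A-\one_B=x$. Give $A\cup\{g_1\}$ to agent $2$ and $B\cup\{g_2\}$ to agent $1$. Give $g_\ell$ to each agent $\ell\ge3$, and the remaining small chores to agent $3$. The cost of $A\cup\{g_1\}$ minus that of $B\cup\{g_2\}$ is $-1/2$ under $c$, and is positive under $c^x$ by~\eqref{eq:perturb}. So agents $1$ and $2$ do not envy each other. Each has cost less than $6R$, whereas the remaining bundles cost them at least $8R$. Every other agent has cost at most $3/2$ for her own bundle and at least $2$ for any other. The allocation is EF.

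Conversely, consider an EF allocation. Every agent finds each large chore costlier than all small chores together. A bundle with no large chore would thus be envied by any holder of a large chore, so every bundle has exactly one. Neither agent $1$ nor agent $2$ holds $g_\ell$ with $\ell\ge3$, since the bundle containing $g_1$ costs them less than $5R$. They therefore hold $A\cup\{g_1\}$ and $B\cup\{g_2\}$ in some order.

Under $c$, the costs of these two bundles differ by a non-integer. Agent $2$ thus strictly prefers her own, while agent $1$ weakly prefers the other. Hence $c$ and $c^x$ give different outcomes on this pair, and Lemma~\ref{lem:hidden} yields $\one_A-\one_B=x$.
\end{proof}

\begin{theorem}\label{thm:ef}
Let $m>n\ge3$. Suppose that a randomized algorithm makes at most $Q$ comparison queries and, on every additive instance that has an EF allocation, finds one with probability at least $2/3$. Then
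\[
Q\ \ge\ (3/2)^{m-n-2}-1 .
\]
For every fixed $n\ge3$, the deterministic and randomized complexities of this problem are $2^{\Theta(m)}$.
\end{theorem}
\begin{proof}
Fix the random bits, and run the algorithm on the base instance for at most $Q$ queries. By Lemma~\ref{lem:hidden}, each of these queries is answered differently in $\mathcal I_x$ for at most one $x\in\cH$. For all but at most $Q$ vectors $x$, the run on $\mathcal I_x$ is therefore identical to this run. By Lemma~\ref{lem:unique}, its output is EF for at most one of them. The algorithm thus succeeds on at most $Q+1$ of the instances $\mathcal I_x$.

Each of these instances has an EF allocation. Averaging over the random bits gives
\[
Q+1\ \ge\ \tfrac23|\cH|\ \ge\ (3/2)^{k-2}.
\]
For the upper bound, sorting all bundles for every agent takes $O(nm2^m)$ comparisons and determines all EF allocations.
\end{proof}

\section{Conclusion and Open Problems}
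For additive costs, we showed that finding an allocation by comparisons is polynomially equivalent to certifying one. Existence theorems for anchored properties thus become polynomial-query algorithms, including the theorem on EF1 and PO. Among notions that can fail to exist, exact MMS has nearly quadratic complexity, while envy-freeness has exponential complexity from three agents onward.

Our bounds for EF1 and PO are nearly tight only for two agents. We do not know whether $\widetilde O(m^2)$ comparisons suffice for every fixed $n$, or more generally for every property with a constant number of anchors that can always be satisfied.

Two questions about EFX for chores also remain. The first is whether $2$-EFX can be attained with a number of comparisons that is logarithmic in $m$. The second is whether an exact EFX allocation can be found with polynomially many comparisons whenever one exists.

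\end{document}
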